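\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{openproblem}{Open Problem}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hk}{\overline H_k}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}

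\title[Selection of Mather measures]{Selection of Mather Measures by Evans' Variational Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mather measures; Evans' approximation; selection problem; weak KAM theory; dimension of hyperbolic sets}
\subjclass[2020]{35F21, 37J51, 37C45, 37D35, 49L25}

\begin{document}

\begin{abstract}
Let $H$ be a smooth Tonelli Hamiltonian on $\R^n\times\T^n$, let $u_k$ minimize Evans' functional $\int_{\T^n}e^{kH(Dw,x)}\,dx$, and let $\sigma_k$ be the probability density proportional to $e^{kH(Du_k,x)}$. The Mather measures obtained as limits of $\sigma_k$ were previously identified for $n=1$. We show that in higher dimensions they are selected by dimension. If the Aubry set is a nondegenerate union of submanifolds with volume-preserving flow, then $\sigma_k$ converges to an explicit measure whose support is the union of the components of top dimension. If the Aubry set is hyperbolic and locally maximal, then $\sigma_k$ follows Mather measures of nearly maximal entropy at the spatial scale $k^{-1/2}$. When the basic sets are conformal, every limit is an average of Gibbs measures on the basic sets that maximize an explicit exponent. This exponent can lie strictly between the largest dimension of an ergodic measure and the Hausdorff dimension. The limit can miss part of a hyperbolic Mather set already for $n=2$. Nevertheless, for every $H$, each open set meeting the Mather set has $\sigma_k$-mass bounded below by a power of $k$.
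\end{abstract}

\maketitle

\section{Introduction}

Evans \cite{Evans03} proposed to construct the objects of weak KAM theory from a sequence of convex minimization problems. Let $H=H(p,x)\in C^\infty(\R^n\times\T^n)$ be a Tonelli Hamiltonian with critical value $c$, projected Aubry set $\A$ and projected Mather set $\M$. One minimizes
\[
I_k[w]=\int_{\T^n}e^{kH(Dw,x)}\,dx
\]
over functions of mean zero. As in \cite{TY26}, we assume throughout that the minimum is attained at some $u_k\in W^{1,\infty}(\T^n)$. Evans proved that $u_k$ exists and is smooth under quadratic growth conditions, which hold in all our examples. Set
\[
\Hk=\frac1k\log I_k[u_k],\qquad \sigma_k=e^{k(H(Du_k,x)-\Hk)}.
\]
By \cite{Evans03}, $0\le c-\Hk\le Ck^{-1}\log k$ for large $k$, and each weak subsequential limit $\sigma$ of $\sigma_k$ is a projected Mather measure. We call such a $\sigma$ a \emph{limit measure}.

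Gomes, Iturriaga, S\'anchez-Morgado and Yu \cite{GISMY10} identified the limit for $n=1$, where a nondegeneracy condition gives $\spt\sigma=\M$. They conjectured that the scheme might catch the whole Mather set in every dimension. Tran and Yu \cite{TY26} recently proved that the limits of $u_k$ determine $\A$ when $n\le3$, and left the corresponding question for $\M$ open.

\begin{problem}[Open Problem 3 in \cite{TY26}]
For $n\ge2$, decide when $\spt\sigma=\M$, find the rule that selects $\spt\sigma$ otherwise, and decide whether $\M$ can be recovered directly from the approximation.
\end{problem}

We treat this problem for two classes of nondegenerate Aubry sets, with no restriction on $n$. Denote by $\phi_t$ the flow on $\A$ and by $\widetilde\A$ the lift of $\A$ to phase space.

\begin{enumerate}[leftmargin=3.5em]
\item[(ND)] The set $\A$ is a finite disjoint union of closed connected smooth submanifolds, and there are $v\in C^\infty(\T^n)$ and $\theta>0$ with
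\begin{equation}\label{eq:quad}
H(Dv,x)\le c-\theta\dist(x,\A)^2 .
\end{equation}
On the union $N$ of the components of largest dimension $d$, the flow preserves a measure $m_N=\rho\,\mathcal H^d$ with $\rho$ smooth and positive.
\smallskip
\item[(Hyp)] The set $\widetilde\A$ is the disjoint union of finitely many hyperbolic rest points and a compact set without rest points that is hyperbolic and locally maximal for the Hamiltonian flow on $\{H=c\}$. Either part may be empty.
\end{enumerate}

The components in (ND) may be rest points, closed orbits, resonant or nonresonant invariant tori, or manifolds carrying any incompressible flow. No ergodicity is required.

\begin{theorem}\label{thm:smooth}
Assume \textup{(ND)}. Let $\Sigma$ be the covariance field on the normal bundle of $N$ determined by the matrix equations \eqref{eq:cell}, and put
\[
\Psi=\log\frac{\sqrt{\det(2\pi\Sigma)}}{\rho},\qquad
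\Psi^*=\lim_{T\to\infty}\frac1T\int_0^T\Psi\circ\phi_t\,dt,\qquad
Z=\int_Ne^{\Psi^*}dm_N .
\]
Then the whole sequence $\sigma_k$ converges weakly to $\sigma=Z^{-1}e^{\Psi^*}m_N$, and
\[
\Hk=c-\frac{n-d}{2}\,\frac{\log k}{k}+\frac{\log Z}{k}+o\Big(\frac1k\Big).
\]
In particular, $\spt\sigma=N$, and $\spt\sigma=\M$ if and only if all components of $\A$ have the same dimension.
\end{theorem}

Under (Hyp), $\A=\M$ is a finite disjoint union of basic sets $\Lambda_i$, which may be fractal. For $0<r\le1$, divide $\T^n$ into cubes $Q$ of side $1/\lceil 1/r\rceil$, and define
\[
E_r(\nu)=-\sum_Q\nu(Q)\log\nu(Q),\qquad
E_r^*=\sup\{E_r(\nu):\nu\text{ is a projected Mather measure}\}.
\]
We write $h(\nu)$ for the Kolmogorov--Sinai entropy and $\htop$ for the topological entropy of $\phi_t$ on $\M$.

\begin{theorem}\label{thm:hyp}
Assume \textup{(Hyp)} and let $r=k^{-1/2}$. Then
\[
k(c-\Hk)=\frac n2\log k-E_r^*+O(\log\log k),
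\]
and there are projected Mather measures $\nu_k$ such that
\[
\sigma_k-\nu_k\rightharpoonup0,\qquad E_r(\nu_k)= E_r^*+O(\log\log k).
\]
If the exponential rates of expansion and contraction on $\widetilde\A$ lie in $[\lambda,\lambda']\subset(0,\infty)$, then every limit measure satisfies $h(\sigma)\ge(\lambda/\lambda')\,\htop$.
\end{theorem}

The maximization in Theorem \ref{thm:hyp} can be solved on conformal basic sets. On such a set $\Lambda$, unstable and stable distances change at rates given by two positive H\"older functions $\varphi^u,\varphi^s$ (Definition \ref{def:conf}). Write $\chi^{u}(m)=\int\varphi^u\,dm$ and $\chi^s(m)=\int\varphi^s\,dm$. For a measurable path $(m_t)_{t\in\R}$ of invariant probability measures on $\Lambda$, define $\tau^\pm=\tau^\pm(t)>0$ and $F_t$ by
\begin{equation}\label{eq:F}
\int_t^{t+\tau^+}\chi^u(m_{t'})\,dt'=1=\int_{t-\tau^-}^t\chi^s(m_{t'})\,dt',
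\qquad F_t=\int_{t-\tau^-}^{t+\tau^+}h(m_{t'})\,dt'.
\end{equation}
With $\langle\cdot\rangle$ denoting the mean over a period, set
\begin{equation}\label{eq:d}
\dd(\Lambda)=1+\sup\{\langle F_t\rangle:(m_t)\text{ is periodic}\}.
\end{equation}
For a rest point, set $\dd(\Lambda)=0$. Let $m_{\alpha,\beta}$ be the Gibbs measure of $-\alpha\varphi^u-\beta\varphi^s$, that is, the unique maximizer of $h-\alpha\chi^u-\beta\chi^s$.

\begin{theorem}\label{thm:conf}
Assume \textup{(Hyp)} and that all basic sets are conformal. Let $d=\max_i\dd(\Lambda_i)$. Then
\[
\Hk=c-\frac{n-d+o(1)}{2}\,\frac{\log k}{k}.
\]
Every limit measure $\sigma$ is carried by the basic sets with $\dd(\Lambda_i)=d$, and $\spt\sigma$ is a union of basic sets. In particular, $\spt\sigma=\M$ if the flow on $\M$ is transitive. Moreover, on each basic set $\Lambda$ that is not a rest point:
\begin{enumerate}[label=\textup{(\roman*)}]
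\item $\sigma|_\Lambda$ is a multiple of an average of the measures $m_{\alpha,\beta}$ over a bounded set of parameters.
\item With $\delta^u=\max h/\chi^u$ and $\delta^s=\max h/\chi^s$,
\begin{equation}\label{eq:bounds}
\dd_0(\Lambda):=\max\Big(1+\frac h{\chi^u}+\frac h{\chi^s}\Big)\le\dd(\Lambda)\le1+\delta^u+\delta^s .
\end{equation}
The second inequality is an equality if and only if one measure $m_*$ attains both $\delta^u$ and $\delta^s$. In that case $\sigma|_\Lambda$ is a multiple of $m_*$.
\end{enumerate}
\end{theorem}

For basic sets of three-dimensional flows, $1+h/\chi^u+h/\chi^s$ is the dimension of an ergodic measure \cite{Young82}, and $1+\delta^u+\delta^s=\dim_H\Lambda$ \cite{MM83}. Both inequalities in \eqref{eq:bounds} can be strict (Example \ref{ex:gap}). Thus the selected measures need not be the measures of maximal dimension studied in \cite{BW03}.

\begin{corollary}\label{cor:low}
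Assume \textup{(Hyp)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\A$ consists of finitely many closed orbits and rest points, which is automatic for $n\le2$. Then \textup{(ND)} holds and $\sigma_k$ converges. The support of the limit is the union of the closed orbits if there is one, and is $\M$ otherwise.
\item If $n=3$ and there is a $C^3$ critical subsolution, then all basic sets are conformal, so Theorem \ref{thm:conf} applies.
\end{enumerate}
\end{corollary}

Hence nondegeneracy does not imply $\spt\sigma=\M$ for $n\ge2$ (Example \ref{ex:basic}). The part of $\M$ that disappears in the limit is still visible at finite $k$. In this weaker sense the scheme catches the whole Mather set for every $H$.

\begin{theorem}\label{thm:recover}
For every $H$ and every open set $U$ meeting $\M$, there is $C_U$ such that $\sigma_k(U)\ge k^{-C_U}$ for large $k$. Suppose in addition that $\A=\M$ and that the Mather quotient has zero one-dimensional Hausdorff measure, as is the case under \textup{(Hyp)}. Then
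\[
\M_k=\big\{x\in\T^n:\sigma_k(B_{1/k}(x))\ge e^{-\sqrt k}\big\}
\]
converges to $\M$ in the Hausdorff distance.
\end{theorem}

\begin{remark}
The closest higher-dimensional results concern vanishing viscosity. Under suitable hypotheses, that approximation selects maximizers of entropy minus half the sum of the positive Lyapunov exponents \cite{Ana04}; see also \cite{AIPS05}. Among several hyperbolic closed orbits, this rule typically keeps only one. Evans' approximation keeps all of them: by Theorem \ref{thm:smooth}, an orbit $\gamma$ of period $T$ has mass proportional to
\[
T\exp\Big(\frac1T\int_0^T\log\big(|\dot\gamma|\sqrt{\det\Sigma(\gamma)}\big)\,dt\Big).
\]
\end{remark}

\begin{remark}
Several ingredients of the proofs have precedents. The duality between $I_k$ and entropy goes back to \cite{Evans03}, and the distance between Evans' flow and the Hamiltonian flow was estimated in \cite{BCG11}. The system \eqref{eq:cell} describes Gaussian solutions of a mean-field game, and we prove uniqueness by the monotonicity argument of Lasry and Lions \cite{LL07}. Das and Simmons \cite{DS17} used cycles of measures to exceed the dimension of all invariant measures on self-affine sponges. Formula \eqref{eq:d} reflects a related effect, although the measures $\nu_k$ here are themselves invariant. The second half of Theorem \ref{thm:recover} uses the band truncation of \cite{TY26}. Cases not covered by our results are listed in Section \ref{sec:open}.
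\end{remark}

\section{Preliminaries}\label{sec:pre}

Throughout, $C$ and $\theta$ are positive constants independent of $k$, which may change from line to line. We use the notation
\[
r=k^{-1/2},\qquad \ell=\log(1/r),\qquad e_k=k(c-\Hk),\qquad \KL(f\,|\,g)=\int f\log\frac fg\,dx .
\]

\subsection{Aubry and Mather sets}
We refer to \cite{Fathi} for weak KAM theory. Let $L(q,x)$ be the Lagrangian of $H$. A critical subsolution is a Lipschitz function $v$ with $H(Dv,x)\le c$ a.e. There is one of class $C^1$ that is strict outside $\A$ \cite{FS04}, and there is one of class $C^{1,1}$ \cite{Bernard07a}. We call them $v_0$ and $v_1$.

All critical subsolutions have the same gradient on $\A$, and $\widetilde\A=\{(Dv_1(x),x):x\in\A\}\subset\{H=c\}$ is invariant under the Hamiltonian flow. The projection $\widetilde\A\to\A$ is a bi-Lipschitz conjugacy with the flow $\phi_t$ of the Lipschitz field
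\[
b(x)=D_pH(Dv_1(x),x).
\]
When a smoother subsolution is given, we take it as $v_1$. The projected Mather measures are exactly the $\phi_t$-invariant probability measures $\nu$ on $\A$. They satisfy
\begin{equation}\label{eq:mather}
\int L(b(x),x)\,d\nu=-c,\qquad \int b\cdot Df\,d\nu=0\quad\text{for }f\in C^1(\T^n).
\end{equation}

\subsection{Hyperbolic sets}
Assume (Hyp). The flow on $\widetilde\A$ is chain recurrent \cite{Bernard10}. By the closing lemma and the spectral decomposition, $\A$ is therefore a finite disjoint union of \emph{basic sets}. Each is a rest point or a transitive set with local product structure and dense closed orbits. In particular $\A=\M$.

We use the following standard facts; a general reference is \cite{FH19}. In Properties 2--4, $\Lambda$ is a basic set that is not a rest point. A set is \emph{$\ep$-separated} on a time interval if the orbits of any two of its points are more than $\ep$ apart at some time in that interval.

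\begin{itemize}[leftmargin=1.5em]
\item \textbf{Property 1 (Lipschitz shadowing \cite{Pil99}).} For small $\delta$, a bi-infinite $\delta$-pseudo-orbit in $\{H=c\}$ that stays sufficiently close to $\widetilde\A$ is $C\delta$-shadowed by an orbit, after a time change with derivative $1+O(\delta)$. By local maximality, this orbit lies in $\widetilde\A$.
\smallskip
\item \textbf{Property 2 (Gluing).} There is $\theta>0$, and for each $\ep>0$ a constant $C_\ep$, with the following property. Any finite list of orbit segments in $\Lambda$ is followed in cyclic order by a closed orbit in $\Lambda$, with transition times at most $C_\ep$. At time $t$ of a segment of duration $T$, the error is at most $\ep e^{-\theta\min(t,T-t)}$.
\smallskip
\item \textbf{Property 3 (Entropy).} On the invariant measures of $\Lambda$, $h$ is upper semicontinuous, and the entropy of an average is the average of the entropies. Every H\"older function has a unique equilibrium state, which is ergodic and has support $\Lambda$ \cite{BR75}.
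\smallskip
\item \textbf{Property 4 (Counting).} Let $\eta>0$. If $m$ is ergodic, there is $\ep>0$ such that, for large $T$, every set of $m$-measure at least $1/2$ contains at least $e^{T(h(m)-\eta)}$ points that are $\ep$-separated on $[0,T]$ \cite{Katok80}. Conversely, let $m$ be invariant and $\ep>0$. Then $m$ has a neighborhood $\mathcal V$ such that, for large $T$, a set that is $\ep$-separated on $[0,T]$ contains at most $e^{T(h(m)+\eta)}$ points $x$ with $\frac1T\int_0^T\delta_{\phi_tx}\,dt\in\mathcal V$. The latter is given by Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Walters}.
\end{itemize}

\subsection{Conformality}
Let $W^u(x)$ and $W^s(x)$ be the local strong unstable and stable sets of $x$ inside $\Lambda$.

\begin{definition}\label{def:conf}
Positive H\"older functions $\varphi^u,\varphi^s$ on $\Lambda$ form a \emph{lower pair} if, for all $x\in\Lambda$ and $T\ge0$,
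\begin{align*}
|\phi_{-T}y-\phi_{-T}x|&\le C|y-x|\exp\Big(-\int_{-T}^0\varphi^u(\phi_tx)\,dt\Big)&&\text{for }y\in W^u(x),\\
|\phi_{T}y-\phi_{T}x|&\le C|y-x|\exp\Big(-\int_0^T\varphi^s(\phi_tx)\,dt\Big)&&\text{for }y\in W^s(x).
\end{align*}
They form an \emph{upper pair} if the reverse inequalities hold with $C^{-1}$ in place of $C$. A basic set is \emph{conformal} if it is a rest point or has a pair that is both lower and upper.
\end{definition}

Closed orbits are conformal. The definitions \eqref{eq:F} and \eqref{eq:d} make sense for any pair, and we use them in that generality.

\section{Proofs}

\subsection{Two entropy relations}
Let $b_k=D_pH(Du_k,x)$. Minimality of $u_k$ gives
\begin{equation}\label{eq:EL}
\int b_k\cdot Df\,\sigma_k\,dx=0\qquad\text{for all Lipschitz }f .
\end{equation}
For a measure $\nu$, let $\nu^r$ be the density of $X+r\zeta$, where $X$ has law $\nu$ and $\zeta$ is independent of $X$ and uniform on $[-\frac12,\frac12]^n$.

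\begin{lemma}\label{lem:entropy}
We have $e_k\ge0$. For every projected Mather measure $\nu$,
\begin{equation}\label{eq:KL}
e_k+\KL(\nu^r\,|\,\sigma_k)\le n\ell-E_r(\nu)+C,
\end{equation}
with $C$ independent of $\nu$. Moreover,
\begin{equation}\label{eq:action}
k\int(L(b_k,x)+c)\,\sigma_k\,dx\le e_k,\qquad n\ell-E_r(\sigma_k)\le e_k .
\end{equation}
\end{lemma}

\begin{proof}
Since $I_k[u_k]\le I_k[v_1]\le e^{kc}$, we have $e_k\ge0$. Put $Y=X+r\zeta$. By \eqref{eq:mather}, $\E[b(X)\cdot Df(Y)]=0$ for smooth $f$. This extends to Lipschitz $f$ because $Y$ has a density. As $\zeta$ has mean zero, Fenchel's inequality gives
\[
\E\,H(Du_k(Y),Y)\ge-\E\,L(b(X),Y)\ge c-Cr^2 .
\]
If $X$ is in the cube $Q$, then $\nu^r(Y)\le r^{-n}\nu(Q^*)$, where $Q^*$ is the union of a bounded number of neighboring cubes. By Jensen's inequality,
\[
\int\nu^r\log\nu^r\le n\ell-E_r(\nu)+\sum_Q\nu(Q)\log\frac{\nu(Q^*)}{\nu(Q)}\le n\ell-E_r(\nu)+C .
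\]
These two estimates and the formula for $\log\sigma_k$ prove \eqref{eq:KL}.

Taking $f=u_k$ in \eqref{eq:EL}, we obtain
\[
k\int(L(b_k,x)+c)\,\sigma_k\,dx+\int\sigma_k\log\sigma_k\,dx=e_k .
\]
The first term is nonnegative by \eqref{eq:EL} with $f=v_1$. By Jensen's inequality, the second is at least $\max\{0,n\ell-E_r(\sigma_k)\}$. This proves \eqref{eq:action}.
\end{proof}

\subsection{The normal cell problem}
In this subsection and the next, assume (ND). Replace $H$ by $H(Dv(x)+p,x)-c$ and $u_k$ by $u_k-v$, which leaves $\sigma_k$ unchanged. Then $c=0$ and
\begin{equation}\label{eq:taylor}
\begin{aligned}
H(p,x)&=-g(x)+b(x)\cdot p+\tfrac12H_{pp}(0,x)p\cdot p+O(|p|^3),\\
L(b(x)+q,x)&=g(x)+\tfrac12H_{pp}(0,x)^{-1}q\cdot q+O(|q|^3),
\end{aligned}
\end{equation}
where $g=0$ on $\A$ and $g\ge\theta\dist(\cdot,\A)^2$. Put $j=n-d$. If $j=0$, all normal terms below are absent and determinants equal $1$.

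For $y\in N$, let $G(y)$, $B(y)$, $A(y)$ be the operators on the normal space $T_y^\perp N$ obtained from $D^2g(y)$, $Db(y)$, $H_{pp}(0,y)$ by restriction and orthogonal projection. Both $G$ and $A$ are positive definite. A dot on a normal vector or operator denotes its covariant derivative along the flow. In a parallel orthonormal frame along an orbit, this is the ordinary derivative.

\begin{lemma}\label{lem:cell}
There are unique continuous fields $S,\Sigma$ of symmetric operators on $T^\perp N$, differentiable along the flow, such that $\Sigma>0$ and
\begin{equation}\label{eq:cell}
\dot S=G-\Sigma^{-1}-SB-B^TS-SAS,\qquad \dot\Sigma=(B+AS)\Sigma+\Sigma(B+AS)^T .
\end{equation}
They satisfy
\begin{equation}\label{eq:virial}
\frac d{dt}\tr(S\Sigma)=\tr\big((G+SAS)\Sigma\big)-j .
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:virial} follows directly from \eqref{eq:cell}. Fix an orbit and a parallel frame. We first bound solutions on $[-T,T]$ with $S(\pm T)=0$, uniformly in the orbit and in $T\ge1$.

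If $e$ is a unit eigenvector of $S$ with eigenvalue $s$, then $\dot Se\cdot e\le C+C|s|-\theta s^2$. This is negative for $|s|\ge C_0$. So the largest eigenvalue cannot reach $C_0$ forward from $-T$, and the smallest cannot reach $-C_0$ backward from $T$. Hence $|S|\le C$.

By the second equation, $\tr\Sigma$ and $\tr\Sigma^{-1}$ now change by bounded factors on unit time intervals. Integrating the trace of the first equation over such an interval gives $\Sigma^{-1}\le C$. Next, $f=\tr(S\Sigma)$ satisfies $\dot f\ge\theta|f|-j$ and $f(\pm T)=0$, so $|f|\le C$. Integrating \eqref{eq:virial} over unit intervals gives $\Sigma\le C$.

For two solutions, put $\delta S=S_1-S_2$ and $\delta\Sigma=\Sigma_1-\Sigma_2$. If $\Sigma_1^{\pm1}$ and $\Sigma_2^{\pm1}$ are bounded, then
\begin{equation}\label{eq:mono}
\begin{aligned}
\frac d{dt}\tr(\delta S\,\delta\Sigma)&=\tr\big(\delta S\,A\,\delta S\,(\Sigma_1+\Sigma_2)\big)+\tr\big(\Sigma_1^{-1}\delta\Sigma\,\Sigma_2^{-1}\delta\Sigma\big)\\
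&\ge\theta\big(|\delta S|^2+|\delta\Sigma|^2\big).
\end{aligned}
\end{equation}
The same identity, with $\Sigma_1=\Sigma_2$, holds for the linearized system. Thus the shooting map $\Sigma(-T)\mapsto S(T)$ has invertible derivative at every solution of the boundary value problem. Deform $(G,B,A)$ linearly to $(I,0,I)$, where $(S,\Sigma)=(0,I)$ is a solution. The bounds are uniform along the deformation, so the continuity method gives a solution on $[-T,T]$.

Letting $T\to\infty$, we get a solution on $\R$ with $S$ and $\Sigma^{\pm1}$ bounded. For two such solutions, $f=\tr(\delta S\,\delta\Sigma)$ is bounded and $\dot f\ge\theta|f|$. So $f\equiv0$, and the solutions agree by \eqref{eq:mono}. Their values at $t=0$ therefore define fields on $N$. These are continuous, by uniqueness and the uniform bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

\begin{proof}
\emph{Step 1: an upper bound.} We show that
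\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}r^{-j}I_k[u_k]\le Z .
\end{equation}
Choose a smooth symmetric field $S'$ with $S'-S$ and $\dot S'-\dot S$ uniformly small. It is obtained by averaging a smooth approximation of $S$ along the flow over a short time. Then
\[
\mathcal Q(S'):=G-\dot S'-S'B-B^TS'-S'AS'
\]
is close to $\Sigma^{-1}$. For constants $s\in[0,1]$ we have $\mathcal Q(sS')\ge s\mathcal Q(S')+(1-s)G\ge\theta$.

Take a smooth cutoff $0\le\psi\le1$ that equals $1$ near $0$, vanishes on $[\delta,\infty)$, and satisfies $|t\psi'(t)|\le\delta$. In tubular coordinates $x=y+z$, $z\in T_y^\perp N$, set $w=\frac12\psi(|z|)S'(y)z\cdot z$, and extend $w$ by zero. Along the flow of $b$ we have $\dot y=b(y)+O(|z|)$ and $\dot z=Bz+O(|z|^2)$. Therefore \eqref{eq:taylor} gives, for $|z|\le\delta$ and $s=\psi(|z|)$,
\[
H(Dw,x)=-\tfrac12\mathcal Q(sS')z\cdot z+O(\delta|z|^2).
\]
Near $z=0$ the error is $O(|z|^3)$. For small $\delta$ it follows that $H(Dw,x)\le-\theta\dist(x,\A)^2$ on $\T^n$.

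For $f\in C^\infty(\T^n)$,
\[
kH(Dw+Df/k,x)=kH(Dw,x)+D_pH(Dw,x)\cdot Df+O(1/k).
\]
Rescale $z$ by $r$ and use dominated convergence. The components of dimension less than $d$ contribute $O(r^{j+1})$ to $I_k$, so
\[
r^{-j}I_k[w+f/k]\to\int_Ne^{b\cdot Df}\det\big(\mathcal Q(S')/2\pi\big)^{-1/2}\,d\mathcal H^d .
\]
Letting $S'\to S$, we bound the left side of \eqref{eq:upper} by $\int e^{\Psi+b\cdot Df}\,dm_N$. For a smooth approximation $\Psi'$ of $\Psi$, take $f=\frac1T\int_0^T(T-t)\Psi'\circ\phi_t\,dt$ on $N$. Then $\Psi'+b\cdot Df=\frac1T\int_0^T\Psi'\circ\phi_t\,dt$. Letting $\Psi'\to\Psi$ and then $T\to\infty$ proves \eqref{eq:upper}.

\emph{Step 2: a Gaussian test measure.} The measure $\sigma=Z^{-1}e^{\Psi^*}m_N$ is invariant, and its density is bounded above and below. Fix $R>0$; constants below may depend on $R$. Let $y$ have law $\sigma$, and let $z=\Sigma(y)^{1/2}\zeta$, where $\zeta$ is a standard Gaussian in $T_y^\perp N$ conditioned on $|\zeta|<R$. Denote the law of $(y,z)$ by $\Pi$. By the second equation in \eqref{eq:cell}, $\Pi$ is invariant under
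\[
\dot y=b(y),\qquad \dot z=(B+AS)z .
\]
Let $x=y+rz$ and let $f_k$ be its density. Then $f_k\rightharpoonup\sigma$.

Set $q=b(x)+rH_{pp}(0,y)Sz$. The vectors $\dot x$ and $q$ have the same normal component up to $O(r^2)$, and
\[
\dot x=q+r\Theta(y)z+O(r^2)
\]
for a continuous field of linear maps $\Theta(y):T_y^\perp N\to T_yN$. Invariance gives $\int Du_k(x)\cdot\dot x\,d\Pi=0$. Put
\[
p_k(y,z)=r^{-1}Du_k(y+rz),\qquad \Delta=L(q,x)+H(Du_k,x)-q\cdot Du_k\ge0 .
\]
It follows that
\begin{align*}
\KL(f_k\,|\,\sigma_k)+k\int\Delta\,d\Pi={}&\int f_k\log f_k\,dx+k\int L(q,x)\,d\Pi+\log I_k[u_k]\\
&+\int p_k\cdot(\Theta z+O(r))\,d\Pi .
\end{align*}
Write $\ep_R$ for quantities independent of $k$ that vanish as $R\to\infty$. By \eqref{eq:taylor}, \eqref{eq:virial} and the invariance of $\sigma$,
\[
k\int L(q,x)\,d\Pi=\frac12\int\tr\big((G+SAS)\Sigma\big)\,d\sigma+\ep_R+o(1)=\frac j2+\ep_R+o(1).
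\]
The formula for the entropy of a Gaussian gives
\[
\int f_k\log f_k\,dx=j\ell-\log Z-\frac j2+\int(\Psi^*-\Psi)\,d\sigma+\ep_R+o(1),
\]
and $\int(\Psi^*-\Psi)\,d\sigma=0$. Hence
\begin{equation}\label{eq:master}
\KL(f_k\,|\,\sigma_k)+k\int\Delta\,d\Pi=\log\frac{I_k[u_k]}{r^jZ}+\ep_R+o(1)+\int p_k\cdot(\Theta z+O(r))\,d\Pi .
\end{equation}

\emph{Step 3: the last integral tends to zero.} Since $D_qL(q,x)=O(r)$, convexity and $H_{pp}>0$ give
\[
k\Delta\ge\theta\min\{|p_k|^2,|p_k|/r\}-C .
\]
By \eqref{eq:upper} and \eqref{eq:master}, the integral of this minimum is at most $C+C\int|p_k|\,d\Pi$. It is therefore bounded for large $k$. So $p_k$ is the sum of a sequence bounded in $L^2(\Pi)$ and a sequence tending to zero in $L^1(\Pi)$.

Let $p$ be a weak $L^1$ limit of a subsequence. The measure $\Pi$ is comparable to volume on the open set $\{|\Sigma^{-1/2}z|<R\}$, which has convex fibers. Choose local coordinates $y^i$ on $N$ and a smooth normal frame $n_a$, and let $U_k=r^{-1}u_k(y+r\sum_az^an_a(y))$. Then
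\[
\partial_{y^i}U_k=p_k\cdot(\partial_{y^i}y+O(r)),\qquad \partial_{z^a}U_k=r\,p_k\cdot n_a\to0\quad\text{in }L^1 .
\]
Equality of mixed distributional derivatives shows that the tangential part of $p$ does not depend on $z$. Since $\Theta z$ is tangential and has mean zero on each fiber, $\int p\cdot\Theta z\,d\Pi=0$. This proves the claim.

\emph{Step 4: conclusion.} Both terms on the left of \eqref{eq:master} are nonnegative. Together with \eqref{eq:upper}, this yields
\[
\liminf_{k\to\infty}\log\frac{I_k[u_k]}{r^jZ}\ge-\ep_R,\qquad \limsup_{k\to\infty}\KL(f_k\,|\,\sigma_k)\le\ep_R .
\]
Let $R\to\infty$. The first inequality gives the expansion of $\Hk$. The second, with Pinsker's inequality, gives $\sigma_k\rightharpoonup\sigma$. Finally, $N=\spt\sigma\subset\M$, and every component of $\A$ carries an invariant measure. Hence $N=\M$ exactly when $N=\A$.
\end{proof}

\subsection{From Evans' measures to Mather measures}
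From here through Section \ref{sec:proofhyp}, assume (Hyp).

\begin{lemma}\label{lem:quad}
There is a Lipschitz function $v$ satisfying \eqref{eq:quad} almost everywhere.
\end{lemma}

\begin{proof}
Let $u_-\ge v_0\ge u_+$ be the backward and forward weak KAM solutions that agree with $v_0$ on $\A$. Every point is the endpoint of a backward $u_-$-calibrated curve, along which $u_--v_0$ is nondecreasing. If $u_-(x)=v_0(x)$, this curve is also $v_0$-calibrated, so $x\in\A$ by strictness. The sets $\{u_--v_0\le\ep\}$ thus shrink to $\A$ as $\ep\to0$. Consequently, if $x$ is close to $\A$, the whole backward curve is close to $\A$.

The momentum along this curve is $Du_-$, which is continuous at the points of $\A$ by semiconcavity. So, for a.e.\ $x$ near $\A$, the backward orbit of $(Du_-(x),x)$ lies in $\{H=c\}$ and stays close to $\widetilde\A$. The same holds for the forward orbit of $(Du_+(x),x)$. These two half-orbits form a pseudo-orbit with one jump, and Property 1 gives
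\[
\dist(x,\A)\le C|Du_-(x)-Du_+(x)| .
\]
Since $H_{pp}>0$, the function $v=(u_-+u_++v_0)/3$ satisfies \eqref{eq:quad} near $\A$. Away from $\A$, use the strictness of $v_0$.
\end{proof}

\begin{lemma}\label{lem:shadow}
There are projected Mather measures $\nu_k$ with $\sigma_k-\nu_k\rightharpoonup0$ and, for large $k$,
\[
|E_r(\sigma_k)-E_r(\nu_k)|\le C\log\ell .
\]
\end{lemma}

\begin{proof}
With $v$ from Lemma \ref{lem:quad}, for a.e.\ $x$ and all $q$,
\begin{align*}
L(q,x)+c-q\cdot Dv&\ge\theta\dist(x,\A)^2,\\
L(q,x)+c-q\cdot Dv_1&\ge\theta\min\{|q-b|^2,|q-b|\}.
\end{align*}
Put $q=b_k$ and integrate against $\sigma_k$. By \eqref{eq:EL} and Lemma \ref{lem:entropy}, the integrals of the left sides are at most $Cr^2\ell$. Therefore
\[
\int\big(\dist(x,\A)+|b_k-b|\big)\sigma_k\,dx\le Cr\sqrt\ell .
\]
Let $T=\lceil\ell^2\rceil$. By \eqref{eq:EL} and the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random curve $\xi:[0,T]\to\T^n$ with $\dot\xi=b_k(\xi)$ such that each $\xi(t)$ has law $\sigma_k$. (For smooth $u_k$ this is just the flow of $b_k$.) By Markov's inequality, outside an event of probability $C/\ell$,
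\[
\int_0^T\big(\dist(\xi,\A)+|\dot\xi-b(\xi)|\big)\,dt\le r\ell^4 .
\]

When this bound holds, Gronwall's inequality on unit intervals shows that $\xi$ is within $Cr\ell^4$ of a $Cr\ell^4$-pseudo-orbit in $\A$. Extend the pseudo-orbit by true orbits at both ends and apply Property 1. The time change costs at most a factor $T$, so some $x\in\A$ satisfies $|\xi(t)-\phi_tx|\le Cr\ell^6$ on $[0,T]$. By Property 2 there is a rest point, or a closed orbit with a period in $[T,T+C]$, that is $r$-close to $\phi_tx$ for $C\ell\le t\le T-C\ell$. Call it $\gamma$. On the exceptional event, let $\gamma$ be any rest point or closed orbit in $\A$. There are only countably many such orbits, so $\gamma$ can be chosen measurably.

Let $\nu_k$ be the expectation of the invariant probability measure on $\gamma$. Choosing $t$ uniformly in $[0,T]$ produces a coupling $(X,Y)$ of $\sigma_k$ and $\nu_k$ with
\[
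\mathbb P\big(|X-Y|>Cr\ell^6\big)\le C/\ell .
\]
Thus $\sigma_k-\nu_k\rightharpoonup0$. The conditional entropy of the cube containing either variable, given the cube containing the other, is at most $\log2+n\log(C\ell^6)+(C/\ell)\,n\ell$. This proves the entropy estimate.
\end{proof}

\subsection{Entropy at a fixed scale}
Let $\Lambda$ be a basic set that is not a rest point, and fix a pair $(\varphi^u,\varphi^s)$. For $x\in\Lambda$, define the time window $J(x)=[-T^-,T^+]$ by
\[
\int_0^{T^+}\varphi^u(\phi_tx)\,dt=\ell=\int_{-T^-}^0\varphi^s(\phi_tx)\,dt .
\]
For small fixed $\ep>0$, let $\mathcal B(x)=\{y\in\Lambda:|\phi_ty-\phi_tx|\le\ep\text{ for all }t\in J(x)\}$.

\begin{lemma}\label{lem:geom}
For a lower pair, $\mathcal B(x)$ meets at most $C/r$ cubes. For an upper pair, $\mathcal B(x)$ contains all $y\in\Lambda$ with $|y-x|\le\ep r/C$.
\end{lemma}

\begin{proof}
For $y$ near $x$, the local product structure gives $w\in W^u(x)$ and $y'=\phi_sy\in W^s(w)$ with
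\[
|s|+|w-x|+|y'-w|\le C|y-x| .
\]
The backward orbits of $w$ and $x$ approach each other exponentially. So the integral of $\varphi^s$ over $[-T^-,0]$ along the orbit of $w$ is $\ell+O(1)$.

Suppose the pair is lower and $y\in\mathcal B(x)$. Then $w$ follows $x$ within $C\ep$ on $[0,T^+]$, and $y'$ follows $w$ within $C\ep$ on $[-T^-,0]$. Applying Definition \ref{def:conf} at the points $\phi_{T^+}x$ and $\phi_{-T^-}w$, we get $|w-x|+|y'-w|\le Cr$. Thus $y$ is within $Cr$ of the arc $\phi_{[-1,1]}x$.

Suppose the pair is upper. As long as $\phi_tw\in W^u(\phi_tx)$ and $t\le T^+$, we have $|\phi_tw-\phi_tx|\le C|y-x|/r$. If $|y-x|/r$ is small, continuity extends this bound to all $t\le T^+$. In the same way, $|\phi_ty'-\phi_tw|\le C|y-x|/r$ for $t\ge-T^-$. The second claim follows.
\end{proof}

\begin{lemma}\label{lem:lower}
For an upper pair, $\liminf_{k\to\infty}E_r^*/\ell\ge\dd(\Lambda)$.
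\end{lemma}

\begin{proof}
Fix a periodic path and $\eta>0$. Choose a period $P$ larger than $1+\sup(\tau^-+\tau^+)$. The mean $\langle F_t\rangle$ depends continuously, in the uniform norm on $[0,P]$, on the primitives of $h(m_t)$, $\chi^u(m_t)$ and $\chi^s(m_t)$. By ergodic decomposition and rapid alternation, we may therefore assume that $m_t$ equals an ergodic measure $m^i$ on $[a_i,a_{i+1})$, where the $a_i$ form a finite partition of $[0,P]$ of mesh at most $\eta$.

Put $\ell_i=\ell(a_{i+1}-a_i)$. Property 4 and Birkhoff's theorem give $\ep>0$ and, for large $k$, sets $Y_i\subset\Lambda$ that are $5\ep$-separated on $[0,\ell_i]$ and satisfy
\[
\log\#Y_i\ge\ell_i(h(m^i)-\eta),\qquad
\int_0^{\ell_i}\varphi^{u,s}(\phi_ty)\,dt=\ell_i\chi^{u,s}(m^i)+o(\ell)\quad(y\in Y_i).
\]
For $\omega\in\prod_iY_i$, Property 2 gives a closed orbit $\gamma_\omega$ with a period $\ell P+O(1)$ that follows the segment of $\omega_i$ within $\ep$, starting at a time $t_i(\omega)=\ell a_i+O(1)$. Choose $\ep'\le\ep/\max|b|$ so small that orbit arcs of duration $\ep'$ in $\Lambda$ spend time at most $Cr$ in any ball of radius $r$. By the pigeonhole principle, there is a set $\Omega$, containing a proportion of the $\omega$ bounded below independently of $k$, on which the period and each $t_i$ vary by at most $\ep'$.

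Let $K=[s,s+\ep']\subset[0,\ell P]$, and let $\nu_K$ be the law of $\gamma_\omega(t)$ for $(t,\omega)$ uniform in $K\times\Omega$. Let $\mathcal I$ be the set of $i$ for which $[a_i,a_{i+1}]$ lies, modulo $P$, in
\[
\big[s/\ell-\tau^-(s/\ell)+C_1\eta,\ s/\ell+\tau^+(s/\ell)-C_1\eta\big].
\]
For a suitable $C_1$ depending only on the pair, and for large $k$, all the segments indexed by $\mathcal I$ are traversed during the time window $t+J(\gamma_\omega(t))$.

Suppose that $|\gamma_\omega(t)-\gamma_{\omega'}(t')|\le\ep r/C$, with $t,t'\in K$ and $\omega,\omega'\in\Omega$. By Lemma \ref{lem:geom}, for $i\in\mathcal I$ the segments of $\omega_i$ and $\omega_i'$ stay within $3\ep+2\ep'\max|b|\le5\ep$ of each other. Hence $\omega_i=\omega_i'$. Each cube is a union of boundedly many sets of diameter $\ep r/C$, so its $\nu_K$-mass is at most $Cr\prod_{i\in\mathcal I}(\#Y_i)^{-1}$. Therefore
\[
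E_r(\nu_K)\ge\ell\,(1+F_{s/\ell}-C_2\eta)-O(1),
\]
with $C_2$ independent of $\eta$.

Average over consecutive intervals $K$ and use the concavity of $E_r$. The averaged measure is within $O(1/\ell)$ of an invariant measure in total variation, and such a change alters $E_r$ by $O(1)$. Thus $\liminf E_r^*/\ell\ge1+\langle F_t\rangle-C_2\eta$.
\end{proof}

\begin{lemma}\label{lem:upper}
Consider a lower pair and invariant probability measures $\nu_k$ on $\Lambda$ with $\nu_k\rightharpoonup\nu$ along a subsequence. There is a stationary random path $(m_t)$ of invariant measures such that, along a further subsequence,
\[
\nu=\E\int_0^1m_t\,dt,\qquad \limsup_{k\to\infty}\frac{E_r(\nu_k)}{\ell}\le1+\E F_0 .
\]
\end{lemma}

\begin{proof}
Identify a measurable path of probability measures on $\Lambda$ with the measure $m_t(dx)\,dt$ on $\R\times\Lambda$. In the vague topology, these paths form a compact metrizable space. To $x\in\Lambda$ associate the path $t\mapsto\delta_{\phi_{\ell t}x}$. Its law under $\nu_k$ is stationary. Pass to a subsequence along which these laws converge. The limit is stationary and has mean $\nu$. It is carried by paths of invariant measures, because the averages of $f\circ\phi_s-f$ over orbit segments of duration proportional to $\ell$ tend uniformly to zero for every $s$ and continuous $f$.

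Define the \emph{type} of a path as $(\tau^-,\tau^+,\bar m)$, where $\tau^\pm=\tau^\pm(0)$ and $\bar m$ is the average of $m_t$ over $[-\tau^-,\tau^+]$. This is a continuous function of the path, with values in a compact space $\mathcal T$. For the path of $x$, we have $J(x)=[-\ell\tau^-,\ell\tau^+]$. Let $\mathcal T_0\subset\mathcal T$ be the closed set where $\bar m$ is invariant. By Property 3, $\Phi=(\tau^-+\tau^+)h(\bar m)$ is upper semicontinuous on $\mathcal T_0$, and it equals $F_0$ on paths of invariant measures.

Let $\widehat\Phi$ be continuous on $\mathcal T$ with $\widehat\Phi>\Phi$ on $\mathcal T_0$. We claim that each point $(\tau^-,\tau^+,\bar m)$ of $\mathcal T_0$ has an open neighborhood $\mathcal U$ such that, for large $k$, the set $X_{\mathcal U}$ of points $x$ with type in $\mathcal U$ meets at most
\[
\exp\big(\ell\,(1+\inf_{\mathcal U}\widehat\Phi)\big)
\]
cubes. Indeed, take a maximal subset of $X_{\mathcal U}$ that is $\ep$-separated on $[-\ell(\tau^-+\eta),\ell(\tau^++\eta)]$. When $\eta$ and $\mathcal U$ are small, the empirical measures over this interval are close to $\bar m$. Property 4 then bounds the cardinality of the subset by $e^{\ell(\Phi+\eta')}$, with $\eta'$ as small as we wish. The sets $\mathcal B(x)$ centered at its points cover $X_{\mathcal U}$, and Lemma \ref{lem:geom} proves the claim.

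Finitely many such neighborhoods cover $\mathcal T_0$, and the $\nu_k$-probability that the type lies outside their union tends to zero. Conditioning on the first neighborhood that contains the type, we get
\[
\limsup E_r(\nu_k)/\ell\le1+\E\,\widehat\Phi .
\]
Take the infimum over $\widehat\Phi$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:hyp} and \ref{thm:conf}}\label{sec:proofhyp}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Lemmas \ref{lem:entropy} and \ref{lem:shadow} give
\[
n\ell-E_r^*+C\ge e_k\ge n\ell-E_r(\nu_k)-C\log\ell\ge n\ell-E_r^*-C\log\ell .
\]
This proves the first two assertions.

Now let $\sigma_k\rightharpoonup\sigma$ along a subsequence. Write $\nu_k=\sum_iw_{k,i}\nu_{k,i}$, with $\nu_{k,i}$ an invariant probability measure on $\Lambda_i$. Then $E_r(\nu_k)\le\sum_iw_{k,i}E_r(\nu_{k,i})+C$. Pass to a subsequence with $w_{k,i}\to w_i$ and $\nu_{k,i}\rightharpoonup\nu^i$, so that $\sigma=\sum_iw_i\nu^i$. For any choice of lower pairs, Lemma \ref{lem:upper} gives, along a further subsequence,
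\begin{equation}\label{eq:sum}
\limsup\frac{E_r^*}{\ell}\le\sum_iw_i\,(1+\E F_0^{i}),
\end{equation}
where the terms of rest points are read as $0$.

For small $\eta>0$, the constants $(\lambda-\eta,\lambda-\eta)$ form a lower pair, for which $\E F_0^i=2h(\nu^i)/(\lambda-\eta)$. The constants $(\lambda'+\eta,\lambda'+\eta)$ form an upper pair. If $\htop>0$, apply Lemma \ref{lem:lower} to a constant path of entropy $\htop$. We obtain
\[
1+\frac{2\htop}{\lambda'+\eta}\le1+\frac{2h(\sigma)}{\lambda-\eta}.
\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
Fix a basic set $\Lambda$ that is not a rest point, with $0<a\le\varphi^u,\varphi^s\le a'$. Then $1/a'\le\tau^\pm\le1/a$. We first show that a path can be improved unless it consists of Gibbs measures.

Put $|m'-m|_\chi=|\chi^u(m')-\chi^u(m)|+|\chi^s(m')-\chi^s(m)|$. Let $(m_t)$ and $(m'_t)$ have the same period, with $h(m_t')\ge h(m_t)$. Their values of $\tau^+(t)$ differ by at most
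\[
\frac1a\int_t^{t+1/a}|\chi^u(m'_s)-\chi^u(m_s)|\,ds,
\]
and a similar bound holds for $\tau^-(t)$. With $\kappa=a'\htop/(2a^2)$, it follows that
\begin{equation}\label{eq:gain}
\langle F_t'\rangle-\langle F_t\rangle\ge\frac2{a'}\big\langle h(m_t')-h(m_t)-\kappa|m_t'-m_t|_\chi\big\rangle .
\end{equation}
Define
\[
\Gamma(m)=\max_{m'}\big\{h(m')-h(m)-\kappa|m'-m|_\chi\big\}\ge0,
\]
where $m'$ ranges over invariant probability measures on $\Lambda$. If $\Gamma(m)=0$, the minimax theorem gives $\alpha,\beta\in[-\kappa,\kappa]$ such that $m$ maximizes $h-\alpha\chi^u-\beta\chi^s$. Thus $m=m_{\alpha,\beta}$.

Choose $m_t'$ measurably to attain $\Gamma(m_t)$. Then $h(m_t')\ge h(m_t)$, and \eqref{eq:gain} shows that every periodic path satisfies
\[
1+\langle F_t\rangle+\frac2{a'}\langle\Gamma(m_t)\rangle\le\dd(\Lambda).
\]
Apply this to the periodic extension of the restriction of a stationary random path to $[0,P]$. The extension changes $F_t$ only within distance $1/a$ of the endpoints. Taking expectations and letting $P\to\infty$ gives
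\begin{equation}\label{eq:stationary}
1+\E F_0+\frac2{a'}\,\E\int_0^1\Gamma(m_t)\,dt\le\dd(\Lambda).
\end{equation}

Along the subsequence in \eqref{eq:sum}, Lemma \ref{lem:lower} and \eqref{eq:stationary} now give
\[
d\le\liminf\frac{E_r^*}\ell\le\limsup\frac{E_r^*}\ell\le\sum_iw_i(1+\E F_0^i)\le\sum_iw_i\,\dd(\Lambda_i)\le d .
\]
Every subsequence contains one of this kind, so $E_r^*/\ell\to d$. The expansion of $\Hk$ follows from Theorem \ref{thm:hyp}.

Equality holds throughout the last display. So $w_i>0$ implies $\dd(\Lambda_i)=d$ and, unless $\Lambda_i$ is a rest point,
\begin{equation}\label{eq:optimal}
1+\E F_0^i=\dd(\Lambda_i).
\end{equation}
By \eqref{eq:stationary}, the corresponding path almost surely has $\Gamma(m_t)=0$ for a.e.\ $t$. Since $\nu^i=\E\int_0^1m_t\,dt$, this proves (i). Gibbs measures have full support, so $\spt\sigma$ is a union of basic sets.

For (ii), constant paths give the first inequality in \eqref{eq:bounds}. The functions $g^u=\delta^u\chi^u-h$ and $g^s=\delta^s\chi^s-h$ are nonnegative and lower semicontinuous. They vanish only at $m_{\delta^u,0}$ and $m_{0,\delta^s}$, respectively. By \eqref{eq:F},
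\[
\delta^u+\delta^s-F_t=\int_t^{t+\tau^+}g^u(m_{t'})\,dt'+\int_{t-\tau^-}^tg^s(m_{t'})\,dt' .
\]
Hence $\dd(\Lambda)\le1+\delta^u+\delta^s-\frac1{a'}\min(g^u+g^s)$. The minimum is zero exactly when there is a common maximizer $m_*$, and then the constant path $m_*$ gives equality. In that case, the same identity shows that a stationary path satisfying \eqref{eq:optimal} equals $m_*$ almost everywhere.
\end{proof}

\subsection{Proofs of Corollary \ref{cor:low} and Theorem \ref{thm:recover}}

\begin{proof}[Proof of Corollary \ref{cor:low}]
(i) A continuous flow on a circle or a closed surface has zero topological entropy \cite{Young77}. So for $n\le2$ each basic set is a single orbit.

Suppose that $\A$ is a finite union of closed orbits and rest points. Take a smooth function $V$ comparable to $\dist(\cdot,\A)^2$. By Lemma \ref{lem:quad}, for small $\ep>0$ the Hamiltonian $H+\ep V$ has the same critical value and Aubry set as $H$, and these orbits remain hyperbolic. Bernard \cite{Bernard07b} proved that a smooth critical subsolution exists whenever the Aubry set is a finite union of hyperbolic closed orbits and rest points. Applied to $H+\ep V$, this gives a smooth $v$ satisfying \eqref{eq:quad}; such a refinement also appears in \cite{CZ26}. Now apply Theorem \ref{thm:smooth}, with $m_N$ the time measure on the closed orbits, or the counting measure if there are none.

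(ii) Let $\mathcal G$ be the graph of the gradient of the $C^3$ subsolution, and let $\Lambda$ be a basic set that is not a single orbit. No point $x\in\Lambda$ is isolated in $W^u(x)$ or in $W^s(x)$. At the lift of $x$, limits of secants therefore give nonzero vectors in $T\mathcal G\cap E^u$ and in $T\mathcal G\cap E^s$, where $E^u,E^s$ are the hyperbolic bundles in phase space. Together with the flow direction, they span the three-dimensional space $T\mathcal G$.

Both intersections are thus lines spanned by limits of secants. So they are invariant, and $D\phi_t$ acts on their projections as the linearized Hamiltonian flow does. Hence $\Lambda$ is a hyperbolic set of the $C^2$ field $b$, with stable and unstable line bundles $e^s$ and $e^u$. These bundles are H\"older. For large $T$, the usual bounded distortion estimate shows that
\[
\varphi^u=\frac1T\log\big\|D\phi_T|_{e^u}\big\|,\qquad \varphi^s=-\frac1T\log\big\|D\phi_T|_{e^s}\big\|
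\]
form both a lower and an upper pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recover}]
Choose a projected Mather measure $\nu$ with $\nu(U)>0$. For large $k$ we have $\nu^r(U)\ge\nu(U)/2$. By \eqref{eq:KL},
\[
\nu^r(U)\log\frac1{\sigma_k(U)}-\log2\le\KL(\nu^r\,|\,\sigma_k)\le n\ell+C .
\]
This is the first assertion. Covering $U$ by $Ck^n$ balls of radius $1/k$ and using the compactness of $\M$, we deduce that $\sup_{x\in\M}\dist(x,\M_k)\to0$.

Under (Hyp), each basic set is transitive and so lies in one static class; the Mather quotient is then finite. Now assume the additional hypotheses. Suppose that, along a subsequence, $x_k\in\M_k$ and $x_k\to x\notin\A$. We may assume that $u_k$ converges uniformly to a critical subsolution $u$. By \cite[Lemma 3.2]{TY26}, the compact set $(u-v_0)(\A)$ has measure zero. Adding to $v_0$ a small bump supported near $x$, we keep it strict outside $\A$ and arrange that $(u-v_0)(x)\notin(u-v_0)(\A)$.

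Choose $s_1<(u-v_0)(x)<s_2$ with $[s_1,s_2]$ disjoint from $(u-v_0)(\A)$. For large $k$, the band $\{s_1<u_k-v_0<s_2\}$ contains a fixed ball $B$ about $x$, and $H(Dv_0,\cdot)\le c-\theta$ on it. By \cite[Lemma 3.1]{TY26}, the integral of $e^{kH(Du_k,\cdot)}$ over this band is at most that of $e^{kH(Dv_0,\cdot)}$. Thus
\[
\sigma_k(B)\le e^{e_k-\theta k}\le Ck^{n/2}e^{-\theta k},
\]
which contradicts $x_k\in\M_k$.
\end{proof}

\section{Open problems}\label{sec:open}

We give two examples before listing the cases that remain.

\begin{example}\label{ex:basic}
Let $X$ be a finite disjoint union of hyperbolic basic sets of a smooth vector field $b$ on $\T^n$. Choose a smooth $V\ge0$ that vanishes exactly on $X$, and to infinite order there. Put
\[
H(p,x)=\tfrac12|p|^2+b(x)\cdot p-V(x).
\]
Then $c=0$, the zero function is a critical subsolution, and $\A=\M=X$. The linearized Hamiltonian flow along $\{0\}\times X$ is block triangular, with diagonal blocks $D\phi_t$ and $(D\phi_t)^{-T}$. So this set is hyperbolic in the sense of (Hyp). It has local product structure and is therefore locally maximal.

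If $n\ge2$ and $X$ consists of a rest point and a closed orbit, the limit gives no mass to the rest point. If $n=3$ and $X$ consists of a closed orbit and a suspended horseshoe, no limit measure gives mass to the closed orbit.
\end{example}

\begin{example}\label{ex:gap}
Let $\Lambda\subset\T^3$ be the suspension of an affine horseshoe with two branches, equal contraction rates and different expansion rates. The maximizers $m^u$ of $h/\chi^u$ and $m^s$ of $h/\chi^s$ come from different Bernoulli measures. Hence $\dd_0(\Lambda)<1+\delta^u+\delta^s$.

Fix a closed orbit $\gamma\subset\Lambda$ and a large number $M$. Choose a smooth $0\le\psi\le1$, equal to $1$ on $\gamma$, whose integrals against $m^u$ and $m^s$ are at most $1/M$. Divide the vector field by $1+M\psi$. By Abramov's formula, under the natural correspondence of invariant measures, $h(m)$, $\chi^u(m)$ and $\chi^s(m)$ are all divided by $\int(1+M\psi)\,dm$. So $\dd_0$, $\delta^u$ and $\delta^s$ do not change. The exponents of $m^u$ and $m^s$ decrease by at most a factor $2$, while those of $\gamma$ become $O(1/M)$.

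Consider the periodic path that follows $m^s$ for a fixed large time, then the measure on $\gamma$ for time $\sqrt M$, and then $m^u$ for a fixed large time. During the middle phase, $F_t\ge(1-C/\sqrt M)(\delta^u+\delta^s)$. For large $M$, this and Theorem \ref{thm:conf}(ii) give
\[
\dd_0(\Lambda)<\dd(\Lambda)<\dim_H\Lambda .
\]

Take $X=\Lambda$ in Example \ref{ex:basic}. The flow on $\M$ is transitive, but \emph{no limit measure is ergodic}. Indeed, an ergodic limit would force the path in \eqref{eq:optimal} to be constant, and then $\dd(\Lambda)\le\dd_0(\Lambda)$.

Next add to $X$ the suspension $\Lambda'$ of an area-preserving affine horseshoe, disjoint from $\Lambda$. Here $\dd_0(\Lambda')=\dd(\Lambda')=\dim_H\Lambda'$ can be any number in $(1,3)$. If it lies between $\dd_0(\Lambda)$ and $\dd(\Lambda)$, then $\Lambda$ is selected, although the ergodic Mather measure of largest dimension lives on $\Lambda'$. If it lies between $\dd(\Lambda)$ and $\dim_H\Lambda$, then $\Lambda'$ is selected, although $\Lambda$ has the larger Hausdorff dimension.
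\end{example}

\begin{openproblem}[Nonconformal basic sets]
Assume (Hyp) and that the flow on $\M$ is transitive. Is $\spt\sigma=\M$ without conformality? Theorem \ref{thm:hyp} reduces this to a question about near-maximizers of $E_r$. We also do not know whether the $C^3$ subsolution in Corollary \ref{cor:low}(ii) is needed.
\end{openproblem}

\begin{openproblem}[Ties and convergence]
In Theorem \ref{thm:conf}, the whole sequence $\sigma_k$ converges if a single basic set maximizes $\dd$ and carries a measure $m_*$ as in (ii). Does it always converge? How is the mass divided between two horseshoes with the same exponent?
\end{openproblem}

\begin{openproblem}[Nonrecurrent Aubry sets]
When $\A\ne\M$, how fast does $\sigma_k$ decay near $\A\setminus\M$? Can this decay be used to separate $\M$ from $\A$?
\end{openproblem}

\end{document}
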